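\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\T}{\mathcal T}
\newcommand{\Cr}{\operatorname{Cr}}
\renewcommand{\d}{\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{A singly exponential bound for links in triangulations of $S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a link in the 1--skeleton of a triangulation of $S^3$ with $n$ tetrahedra has bridge number less than $3^{n+1}$. King's earlier bound is exponential in $n^2$, and exponential growth in $n$ is known to occur. Singly exponential bounds follow for the crossing number and for the number of Pachner moves needed to simplify a simplicial 3--sphere. For a knot, the bridge and crossing numbers are at most exponential even in the size of a triangulation of the exterior. The proofs cut spines along 2--normal spheres.
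\end{abstract}

\maketitle

\section{Introduction}

Our main result is the following estimate.

\begin{theorem}\label{thm:main}
If a link $L$ is formed by edges of a triangulation of $S^3$ with $n$ tetrahedra, then its bridge number satisfies
$$b(L)<3^{n+1}.$$
In other words, $n>\log_3 b(L)-1$.
\end{theorem}

A triangulation here consists of tetrahedra with faces glued in pairs, and need not be simplicial. For simplicial triangulations, King~\cite{king1} proved $b(L)<2^{196n^2}$. He later lowered the constant to $190$, see~\cite{king2,king3}, and we know of no better published bound.

The order of growth in Theorem~\ref{thm:main} is optimal. Exponential examples go back to King~\cite{king1,king2}. Simple ones are the torus knots $T(F_{i+3},F_{i+4})$, where the $F_i$ are the Fibonacci numbers. Such a knot is an edge of a triangulation of $S^3$ with $n=2i+1$ tetrahedra~\cite{linspreer}, and by~\cite{schubert} its bridge number is $F_{i+3}>1.27^n$. Two barycentric subdivisions make these examples simplicial. So the largest possible bridge number is $2^{\Theta(n)}$, for either kind of triangulation. We do not determine the best base, which for general triangulations lies between $1.27$ and $3$. Under hypotheses such as shellability the growth is only linear, see~\cite{lickorish,armentrout,ehrenborg}.

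As in~\cite{king1}, the estimate extends to the whole 1--skeleton $\T^1$ of a triangulation $\T$. Let $I=[0,1]$, and let $H\colon S^2\times I\to S^3$ be an embedding whose image contains $\T^1$. Its \emph{critical points} are the vertices of $\T$ and the local extrema of the $I$--coordinate on the edges. If they are finite in number and lie on different levels, then $H$ is a \emph{$\T^1$--Morse embedding}, and their number is written $c(H,\T^1)$.

\begin{theorem}\label{thm:sweep}
Every triangulation $\T$ of $S^3$ with $n$ tetrahedra admits a $\T^1$--Morse embedding $H$ with $c(H,\T^1)<4(n+1)3^n$.
\end{theorem}

King~\cite{king2,king3} bounded several other quantities polynomially in $c(H,\T^1)$, among them the \emph{polytopality} $p(\T)$, which is the least number of critical points for the dual graph of $\T$. This leads to the following consequences.

\begin{corollary}\label{cor}
Let $\T$ be a simplicial triangulation of $S^3$ with $n$ tetrahedra.
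\begin{enumerate}
\item $p(\T)=O(n^23^n)$, and $\T$ can be made polytopal by $O(n^49^n)$ edge expansions.
\item Every link $L\subset\T^1$ has crossing number $\Cr(L)=O(n^881^n)$.
\item $\T$ can be turned into the boundary of a 4--simplex by $O(n^49^n)$ Pachner moves.
\end{enumerate}
\end{corollary}

The earlier bounds are all of the form $2^{O(n^2)}$. They are due to King~\cite{king2,king3} for (1) and (2), and to Mijatovi\'c~\cite{mijatovic} for (3); see~\cite{lackenby} for a recent use of the latter.

For knots one can drop the hypothesis that the triangulation extends over $S^3$.

\begin{theorem}\label{thm:exterior}
If the exterior of a knot $K\subset S^3$ has a triangulation with $t$ tetrahedra, then $b(K)<3^{t+4}$ and $\Cr(K)\le 2^{O(t)}$.
\end{theorem}

By truncating and subdividing, one gets bounds $2^{O(t)}$ for ideal triangulations as well. The Fibonacci torus knots again show that the order of growth is optimal, see~\cite{hhss} and~\cite[Theorem~9.1]{dor}. In 2020, Haraway, Hoffman, Sedgwick and Schleimer~\cite{hhss} announced that a diagram of a knot can be recovered from its exterior in exponential time. Their abstract does not specify the exponent, and we know of no written proof. A running time of $2^{O(t)}$ would also give the bound for $\Cr(K)$ in Theorem~\ref{thm:exterior}.

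Here is the idea behind Theorems~\ref{thm:main} and~\ref{thm:sweep}. The exponent $n^2$ in~\cite{king1} comes from linearly many steps, each of which costs a factor $2^{O(n)}$. We also proceed in steps, but we relate the cost of a step to the progress it makes. We work with the spine dual to $\T$ and with a graph that crosses it in $m$ points. Cutting along a 2--normal sphere splits both the spine and the graph in two, and the bridge number is subadditive under this operation. If the sphere has squares or octagons in $k$ tetrahedra, then $k$ vertices of the spine disappear. We show that the sphere can be chosen so that each of the new graphs crosses its spine in at most $3^km$ points, whatever the size of $\T$. These factors multiply to at most $3^n$.

The existence of 2--normal spheres is the theorem of Rubinstein~\cite{rubinstein} and Thompson~\cite{thompson}. Simplifying a spine by cutting along them is Matveev's method~\cite{matveev}. It is dual to the crushing of Casson and of Jaco and Rubinstein~\cite{jr}, which is applied to knots formed by edges in~\cite{hss}. To find a small sphere we use Tollefson's quadrilateral coordinates~\cite{tollefson}, counting an octagon as a negative square as Burton does~\cite{burton}. Our additions are the estimate in terms of $k$ alone and the control of the bridge number along the process.

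Section~\ref{sec:tangles} extends the bridge number to graphs and tangles. Section~\ref{sec:spines} attaches tangles to spines and reduces their study to simple spines of balls. The cutting operation is described in Section~\ref{sec:cut}, and the small spheres are found in Section~\ref{sec:small}. Theorems~\ref{thm:main} and~\ref{thm:sweep} and Corollary~\ref{cor} are deduced in Section~\ref{sec:proof}. Knot exteriors are treated in Section~\ref{sec:exterior}.

We work in the piecewise linear category. We write $U(X)$ for a closed regular neighbourhood of $X$, and $|X|$ for the cardinality of a finite set $X$.

\section{Bridge numbers of graphs and tangles}\label{sec:tangles}

Our graphs are finite, and may have loops, multiple edges and isolated vertices. We view $S^3$ as $\mathbb R^3\cup\{\infty\}$.

\begin{definition}
A polygonal graph in $\mathbb R^3$ is \emph{upright} if it has no horizontal segment and every edge ascends as it leaves a vertex. For a graph $G\subset S^3$, let $\beta(G)$ be the least number of local maxima on the edges of an upright image of $G$ under a homeomorphism of $S^3$. An image realizing $\beta(G)$ is \emph{optimal}.
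\end{definition}

Clearly $b(L)\le\beta(G)$ for every link $L\subset G$. We use two elementary isotopies. First, a vertex from which some edges descend can be made a local minimum by pushing it slightly down. This creates one maximum for each descending edge germ. Second, a vertex of an upright graph can be pulled along a generic descending ray until it lies below the rest of the graph. This creates no maxima.

Let $B\subset S^3$ be a ball whose boundary is transversal to $G$ and misses its vertices. We write $G/B$ for the graph in which $G\cap B$ is replaced by the cone on $G\cap\d B$, the cone point being a vertex.

\begin{lemma}\label{lem:replace}
Suppose that $(B,G\cap B)$ is homeomorphic to $(I^3,R)$, where $R$ meets $\d I^3$ only in the interior of the top face, is upright with respect to the vertices of $G$, and has $r$ maxima in the interior of the cube. Then $\beta(G)\le\beta(G/B)+r$.
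\end{lemma}

\begin{proof}
In an optimal image of $G/B$, surround the cone point by a small flat box which the edges leave through the top face, and identify this box with $I^3$. We recover $G$ by removing the box and gluing in $(I^3,R)$ along a homeomorphism $g$ of $\d I^3$ that matches the ends of the edges. After reflecting $R$ in a vertical plane if necessary, $g$ preserves orientation.

The five faces other than the top form a disc containing no ends. So $g$ is isotopic, through maps matching the ends, to a map supported in the top face. This map of the top face is isotopic to the identity relative to its boundary, and the ends trace out a braid during the isotopy. Hence $G$ is obtained by filling the box with $R$ and a braid on top of it. The braid has no maxima.
\end{proof}

\begin{definition}
A \emph{tangle} is a pair $(N,A)$, where $N\subset S^3$ is a compact connected 3--manifold bounded by spheres and $A$ is a union of disjoint properly embedded arcs. Coning off each boundary sphere turns it into a graph $G\subset S^3$ with one vertex for each sphere. We set $\beta(N,A)=\beta(G)$.
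\end{definition}

For instance, a ball with $j$ parallel unknotted arcs has $\beta\le j$.

\begin{lemma}\label{lem:tangle}
Let $(N,A)$ be a tangle.
\begin{enumerate}
\item If a sphere transversal to $A$ cuts it into tangles $(N_1,A_1)$ and $(N_2,A_2)$, then $\beta(N,A)\le\beta(N_1,A_1)+\beta(N_2,A_2)$.
\item The same holds for cutting along a properly embedded disc that misses $A$.
\item If $N'$ arises from $N$ by drilling out an arc that misses $A$ and joins two different boundary spheres, then $\beta(N,A)\le\beta(N',A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Denote the corresponding graphs by $G$, $G_1$, $G_2$ and $G'$.

(1) Let $B$ be the ball that is bounded by the sphere and contains $N_2$. Then $G/B=G_1$, and $(B,G\cap B)$ is the complement of an open cone neighbourhood of a vertex in $(S^3,G_2)$. Pull that vertex to the bottom in an optimal image of $G_2$. This displays $G\cap B$ in a cube, with $\beta(G_2)$ maxima and with all ends in the bottom face. Prolong the ends by parallel U--turns to the top of a larger cube. This adds only minima, and Lemma~\ref{lem:replace} applies.

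(2) Discs in a boundary sphere that miss the arcs are unique up to isotopy. Thus the boundary connected sum of two oriented tangles along given spheres is well defined. So we obtain $G$ by placing optimal images of $G_1$ and $G_2$, reflected if necessary, on the two sides of a vertical plane and pulling the two relevant vertices down to a common point of that plane.

(3) Let $B$ be the union of the drilled tube and the two coned balls that it joins. Then $G/B=G'$, and $G\cap B$ consists of two cones separated by a disc. Place them side by side and apply Lemma~\ref{lem:replace} with $r=0$.
\end{proof}

\section{Marked spines}\label{sec:spines}

We follow the terminology of~\cite{matveev}. A compact polyhedron $P$ is \emph{almost simple} if the link of each point embeds in the complete graph $K_4$. A point is \emph{regular} if its link is a circle, and is a \emph{true vertex} if its link is $K_4$. We denote the number of true vertices by $n(P)$. Every subpolyhedron of $P$ is almost simple, and its true vertices are true vertices of $P$.

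If every link is a circle, a theta graph or $K_4$, then $P$ is \emph{simple}. The regular points then form surfaces, whose components are the \emph{regions}. The other points form the \emph{singular set}, which consists of 4--valent graphs and circles. A connected simple polyhedron is \emph{special} if it has a true vertex and all its regions are discs.

\begin{definition}
A \emph{spine} is a connected almost simple polyhedron $P\subset S^3$ such that $U(P)$ is bounded by spheres. It is a \emph{spine of a ball} if $U(P)$ is a ball. A \emph{marking} is a finite set $X$ of regular points of $P$. It determines a tangle $(U(P),A)$, where $A$ consists of one short arc crossing $P$ at each point of $X$. We set $\beta(P,X)=\beta(U(P),A)$.
\end{definition}

By uniqueness of regular neighbourhoods, a collapse away from $X$ does not change the tangle. The dual 2--skeleton of a triangulation of $S^3$ is a special spine with one true vertex in each tetrahedron. Conversely, a special spine of a ball is dual to a one-vertex triangulation of $S^3$.

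Triangulate a marked spine $P$ so that $X$ misses the edges, and consider the following moves.
\begin{enumerate}
\item[(M1)] Delete an open triangle whose sides face different components of $S^3\setminus P$.
\item[(M2)] Delete an open triangle together with a free edge.
\item[(M3)] Delete an open edge that lies in no triangle.
\end{enumerate}

\begin{lemma}\label{lem:clean}
Each move turns a spine into one or two spines. Apply the moves in any order, treating each component on its own, until none is possible. Then the components other than points are simple spines of balls $P_1,\dots,P_r$, and
$$\beta(P,X)\le\sum_{i=1}^r\beta(P_i,X\cap P_i)+\Big|X\setminus\bigcup_{i=1}^r P_i\Big|.$$
\end{lemma}

\begin{proof}
Suppose that (M2) deletes the triangle $\delta$ and leaves $P'$. Then $P$ collapses to $P'$, so $P'$ is a spine. Also, $P$ collapses away from $X$ to the union of $P'$, a disc in $\delta$ containing $X\cap\delta$, and an arc joining the two. The arc is dual to a disc in the tangle, so Lemma~\ref{lem:tangle}(2) gives
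$$\beta(P,X)\le\beta(P',X\cap P')+|X\cap\delta|.$$
For (M1), first make a small hole in $\delta$ away from $X$. This drills an arc between two different boundary spheres of $U(P)$. So it yields a spine, and by Lemma~\ref{lem:tangle}(3) it does not decrease $\beta$. Collapsing from the hole, we get the same inequality. The edge in (M3) is dual to a disc, which separates the simply connected manifold $U(P)$. So we obtain two spines, and Lemma~\ref{lem:tangle}(2) applies. Adding up these inequalities proves the estimate.

Let $Q$ be a final component that is not a point. Each edge of $Q$ lies in at least two triangles. Hence each link is a subgraph of $K_4$ without isolated points or free ends, and $Q$ is simple. If $S^3\setminus Q$ were disconnected, then (M1) would apply to some triangle, because a graph does not separate $S^3$. So $U(Q)$ is a ball.
\end{proof}

\begin{lemma}\label{lem:special}
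Let $P$ be a simple spine of a ball. Then its regions are planar. Either $P$ is special, or some simple closed curve in a region separates $P$ into two parts that both contain true vertices. In particular, $n(P)\ge1$.
\end{lemma}

\begin{proof}
Since $P$ is contractible, it contains no 2--sphere, and $H_1(P,P')$ is torsion free for every subpolyhedron $P'$. By excision, no region contains a M\"obius band. As $S^3$ is orientable, the three sheets along a circle component of the singular set are permuted cyclically. The permutation is trivial, since otherwise excision would give torsion of order 3. Every simple closed curve in a region is two-sided in $P$ and therefore separates $P$. So the regions are planar.

We claim that if a side $Q$ of such a curve $\gamma$ contains no true vertex, then $Q$ is a disc in the region. We use induction on the number of singular circles in $Q$. If there is none, then $Q$ is a planar surface with one boundary curve. Suppose that $Q$ contains a singular circle $C$. Each of the three curves parallel to $C$ cuts off a part of $P$ not containing $C$. These parts are disjoint, so two of them miss $\gamma$ and lie in $Q$. By induction they are discs. They extend to a 2--sphere in $P$, a contradiction.

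Now suppose that no curve has true vertices on both sides. By the claim, all regions are simply connected, hence discs. The singular set is then connected. It is not a circle, as $P$ contains no 2--sphere. Thus $P$ is special.
\end{proof}

\section{Cutting along 2--normal spheres}\label{sec:cut}

Let $P$ be a simple spine of a ball $N=U(P)$, with a marking $X$. The ball is a union of blocks of three kinds. Around each true vertex there is a truncated tetrahedron, which has four hexagonal faces and four triangular faces in $\d N$. Along each edge or circle of the singular set there is a \emph{beam}, whose cross section is a hexagon. Over each region there is a \emph{plate}, the product of a planar surface with $I$. The arcs $A$ of the tangle are fibres of the plates.

A closed surface $S\subset N$ is \emph{2--normal} if it meets the plates in horizontal sheets, the beams in products of normal arcs with the core, and each tetrahedron in normal triangles together with either parallel squares or parallel octagons. Any number of octagons is allowed. If $P$ is special, this is the notion of~\cite{king1} for the dual triangulation. We put
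$$\|S\|=|S\cap A|.$$
The next lemma is Matveev's cutting construction~\cite{matveev}, with the marking carried along.

\begin{lemma}\label{lem:cut}
Let $S\subset N$ be a 2--normal sphere, cutting $N$ into $N_0\cong S^2\times I$ and a ball $N_1$. There are marked spines $(P_i,X_i)$ with tangles $(N_i,A\cap N_i)$, for $i=0,1$. Their true vertices are the centres of those tetrahedra in which $S$ has only triangles. Moreover,
$$|X_0|=|X|+\tfrac12\|S\|,\qquad |X_1|=\tfrac12\|S\|,$$
and $\beta(P,X)\le\beta(P_0,X_0)+\beta(P_1,X_1)$.
\end{lemma}

\begin{proof}
We place a polyhedron in each piece of each block. A plate is cut into thinner plates, and we take their middle surfaces. A hexagon is cut by the normal arcs into rectangles and one smaller hexagon. In each rectangle draw the midline parallel to the normal arcs, and in the smaller hexagon draw a tripod. In a beam we take the product of this figure with the core.

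A piece $\Delta$ of a tetrahedron is a ball. The midlines and tripods on its boundary form a graph $\Lambda$, which is a deformation retract of the connected planar surface $\d\Delta\setminus(S\cup\d N)$. There are four cases.
\begin{enumerate}
\item If $\Delta$ lies between two parallel discs of $S\cup\d N$, then $\Lambda$ is a circle.
\item If $\Delta$ is the central piece of a tetrahedron with only triangles, then $\Lambda=K_4$.
\item If $\Delta$ is one of the two remaining pieces of a tetrahedron with squares, then $\Lambda$ is a theta graph.
\item If $\Delta$ is one of the two remaining pieces of a tetrahedron with octagons, then $\Lambda$ consists of two disjoint circles joined by an arc.
\end{enumerate}
In the first three cases we take the cone on $\Lambda$. In the last case we span the two circles by disjoint discs and attach a narrow strip along the arc, with its short sides on the discs and one long side free.

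The union of all these polyhedra is almost simple, and true vertices occur only in case (2). In each piece, the complement of the polyhedron is a collar of the part of the boundary that lies in $S\cup\d N$. So $N_i$ is a regular neighbourhood of the part $P_i$ that it contains. Each arc of $A\cap N_i$ is a fibre of a thinner plate, and we set $X_i=A\cap P_i$. Counting the ends of these arcs gives $|X_i|$. The inequality is Lemma~\ref{lem:tangle}(1).
\end{proof}

\begin{lemma}\label{lem:nonspecial}
If $P$ is not special, then there is a 2--normal sphere $S$ with $\|S\|\le2|X|$ and at most four sheets in each plate, such that $n(P_0)<n(P)$ and $n(P_1)<n(P)$.
\end{lemma}

\begin{proof}
Take a curve $\gamma$ as in Lemma~\ref{lem:special}, missing $X$. The vertical annulus $\gamma\times I$ cuts $N$ into two parts $N'$ and $N''$. One of them, say $N'$, meets $\d N$ in an annulus $C$, and the other meets it in two discs $D_+$ and $D_-$. Push one copy of $C$ into $N'$ and two copies of $D_+$ into $N''$. Both surfaces meet $\gamma\times I$ in two horizontal circles, so they fit together to form a 2--normal sphere $S_+$ with only triangles. Define $S_-$ likewise.

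Together, $S_+$ and $S_-$ meet each fibre of each plate in four points. So one of them has $\|S\|\le2|X|$. A true vertex in $N'$ can be joined to $\d N$ by a path crossing this sphere once, and a true vertex in $N''$ by a path crossing it an even number of times. Hence there are true vertices on both sides.
\end{proof}

\section{Small spheres}\label{sec:small}

For special spines we start from the following form of the Rubinstein--Thompson theorem~\cite{rubinstein,thompson}. For non-simplicial triangulations, see~\cite[Section~5]{jr} or~\cite[Chapter~5]{matveev}.

\begin{proposition}\label{prop:rt}
Every one-vertex triangulation of $S^3$ contains a 2--normal sphere with at least one square or octagon.\qed
\end{proposition}

Let $\T$ be a one-vertex triangulation of $S^3$ or, for later use, of a knot exterior. In the second case, 2--normal surfaces are properly embedded. The vertex link $V$ is a sphere or a disc. Its triangles are the corners of the tetrahedra, its edges are the corners of the 2--simplices, and its vertices are the ends of the edges of $\T$.

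Number the corners of each tetrahedron by $0,1,2,3$. We only consider 2--normal surfaces $F$ whose squares and octagons separate $\{0,1\}$ from $\{2,3\}$. Any given 2--normal surface has this property for a suitable numbering. For a tetrahedron $\tau$, let $x_\tau$ be the number of squares minus the number of octagons of $F$ in $\tau$. For an edge $\alpha$ of $V$, let $a(\alpha)$ be the number of normal arcs of $F$ parallel to $\alpha$.

At the corner $0$ of $\tau$, a square has one arc, lying in the face $023$. An octagon has two, lying in the faces $012$ and $013$. So the three sides of the triangle of $V$ at this corner satisfy
\begin{equation}\label{eq:corner}
a(\alpha_{012})=a(\alpha_{013})=a(\alpha_{023})-x_\tau,
\end{equation}
and symmetric relations hold at the other corners. Conversely, any integer solution $(x,a)$ of all these relations with $a\ge0$ comes from a unique 2--normal surface. Its number of triangles at a corner is the least of the three values of $a$ there.

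Let $\mathfrak A$ be the matrix with a row for each interior edge of $\T$ and with the column
$$\pm\big((e_{02}-e_{03})+(e_{13}-e_{12})\big)$$
for each tetrahedron $\tau$. Here $e_{ij}$ is the basis vector belonging to the edge $ij$ of $\tau$, or zero if that is a boundary edge. The sign records whether the numbering of $\tau$ agrees with a fixed orientation of the manifold. The next lemma is the 2--normal version of Tollefson's matching equations~\cite{tollefson,burton}.

\begin{lemma}\label{lem:matching}
Given $x$, the relations \eqref{eq:corner} have a solution $a$ if and only if $\mathfrak Ax=0$. The solution is unique up to an additive constant.
\end{lemma}

\begin{proof}
The relations prescribe the change of $a$ across each triangle of $V$. As $V$ is connected and simply connected, $a$ is unique up to a constant, and it exists if and only if the changes sum to zero around each interior vertex of $V$. Orient $V$, and travel around each vertex in the positive sense. The tetrahedron $\tau$ contributes nothing at the ends of its edges $01$ and $23$. It contributes $\pm x_\tau$ at both ends of $02$ and $13$, and $\mp x_\tau$ at both ends of $03$ and $12$. So the two ends of an interior edge give the same equation, which is the corresponding row of $\mathfrak Ax=0$.
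\end{proof}

For an integer vector $x\in\ker\mathfrak A$, let $F(x)$ be the surface given by the solution with $\min a=0$. It has no component parallel to $V$, and every other surface with the same $x$ is the disjoint union of $F(x)$ and copies of $V$.

Let $C(x)$ be the cone of all $y\in\ker\mathfrak A$ such that each $y_\tau$ is a non-negative multiple of $x_\tau$. An \emph{extreme vector} of a rational cone is a primitive integer vector on an extreme ray. Suppose that $\lambda x=\sum\lambda_jy_j$, with positive integers $\lambda,\lambda_j$ and integer vectors $y_j\in C(x)$. Then no tetrahedron contains both a square and an octagon of the surfaces $F(y_j)$. So we can add their numbers of discs, and we get
\begin{equation}\label{eq:sum}
\sum\lambda_jF(y_j)=\lambda F(x)+rV\qquad\text{for some } r\ge0.
\end{equation}
The Euler characteristic is additive under this sum. We write $|y|=\sum_\tau|y_\tau|$.

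\begin{lemma}\label{lem:extreme}
Let $y$ be an extreme vector of $C(x)$ with $k$ non-zero entries. Then $F(y)$ and $F(-y)$ are connected, and
$$|y|\le k2^{k-1}\le3^k-2.$$
\end{lemma}

\begin{proof}
If $z\in\ker\mathfrak A$ vanishes wherever $y$ does, then $y\pm\epsilon z\in C(x)$ for small $\epsilon$, so $z$ is a multiple of $y$. Hence the vectors of the components of $F(y)$ are non-negative integer multiples of $y$, with sum $y$. None of them is zero, since no component is parallel to $V$. So $F(y)$ is connected. The same argument applies to $F(-y)$.

It also follows that the $k$ columns of $\mathfrak A$ in the support of $y$ have rank $k-1$. Choose $k-1$ independent rows of this submatrix. Their signed maximal minors form a non-zero integer multiple of $y$. Each column is a sum of two vectors whose non-zero entries are at most one $1$ and at most one $-1$. A matrix with columns of the latter kind is totally unimodular. By multilinearity, each of our minors is a sum of $2^{k-1}$ numbers in $\{0,\pm1\}$. Thus $|y_\tau|\le2^{k-1}$. Finally, $3^k\ge2^k+k2^{k-1}$ by the binomial theorem.
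\end{proof}

\begin{lemma}\label{lem:small}
Let $P$ be a special spine of a ball with a marking $X$. For some $k\ge1$, there is a 2--normal sphere $S$ that has squares or octagons in exactly $k$ tetrahedra and satisfies
$$\|S\|\le2(3^k-1)|X|.$$
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:rt} to the dual triangulation. For a suitable numbering, the resulting sphere is $F(x)$ with $x\ne0$. Write a multiple of $x$ as a sum of extreme vectors of $C(x)$. By~\eqref{eq:sum}, one of them, say $y$, has $\chi(F(y))>0$. This surface is connected and lies in $S^3$, so it is a sphere. Let $k$ be the number of non-zero entries of $y$.

Let $a$ be the arc function of $F(y)$, and put $h=\max a$. The arc function of $F(-y)$ is $h-a$. So $F(y)$ and $F(-y)$ together have as many normal arcs as $hV$, and like $hV$ they have $2h$ points on each edge. At each corner of $\tau$ they have $h-|y_\tau|$ triangles together, and each of them has $|y_\tau|$ further discs in $\tau$. This makes $4h-2|y_\tau|$ discs in $\tau$, whereas $hV$ has $4h$. Therefore
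$$2+\chi(F(-y))=2h-2|y|.$$

Recall that $F(-y)$ is connected. If it is not a sphere, then $\chi(F(-y))\le0$ and $h\le|y|+1$. We take $S=F(y)$, for which $\|S\|\le2h|X|$. If $F(-y)$ is a sphere, then $h=|y|+2$. Since $\|F(y)\|+\|F(-y)\|=2h|X|$, one of the two spheres has $\|S\|\le h|X|$. In both cases $\|S\|\le2(|y|+1)|X|$, and Lemma~\ref{lem:extreme} gives the claim.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:sweep}}\label{sec:proof}

Put $f(n)=2\cdot3^n-1$. Since $(3^i-1)(3^j-1)\ge0$ for $i,j\ge0$, we have
\begin{equation}\label{eq:f}
f(i)+f(j)\le2\cdot3^{i+j}.
\end{equation}

\begin{proposition}\label{prop:spine}
Every marked spine satisfies $\beta(P,X)\le f(n(P))\,|X|$.
\end{proposition}

\begin{proof}
We use induction on $n=n(P)$. As $f$ is increasing and $f(0)=1$, Lemma~\ref{lem:clean} reduces the claim to simple spines of balls. By Lemma~\ref{lem:special} there are none with $n=0$, which starts the induction.

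Let $P$ be a simple spine of a ball. We cut it as in Lemma~\ref{lem:cut}, and write $n_i=n(P_i)$. If $P$ is not special, we use the sphere of Lemma~\ref{lem:nonspecial}. Then $|X_0|+|X_1|\le3|X|$ and $n_0,n_1<n$, so
$$\beta(P,X)\le3f(n-1)|X|\le f(n)|X|.$$
If $P$ is special, we use the sphere of Lemma~\ref{lem:small}. Then $n_0+n_1=n-k$, $|X_0|\le3^k|X|$ and $|X_1|\le(3^k-1)|X|$. By induction and~\eqref{eq:f},
\begin{align*}
\beta(P,X)&\le\big(3^k(f(n_0)+f(n_1))-f(n_1)\big)|X|\\
&\le(2\cdot3^n-1)|X|.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sweep}]
Let $\T$ have $n$ tetrahedra and $v$ vertices, and hence $n+v$ edges. Let $G\subset\T^1$ consist of all vertices and $m\ge1$ edges. If $P$ is the dual spine and $X=G\cap P$, then $\beta(G)=\beta(P,X)$.

Choose a spanning tree of $\T^1$. A tetrahedron contains at most three of its edges, so at least $j=\lceil(v-1)/3\rceil$ tetrahedra contain one. In Lemma~\ref{lem:clean}, begin with moves (M1) that delete one triangle from each region dual to an edge of the tree. A simple subpolyhedron of $P$ meets each region in an open and closed subset. So the resulting spines $P_i$ miss these regions entirely, and $n(P_i)\le n-j$. By Proposition~\ref{prop:spine},
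$$\beta(G)<2m\cdot3^{n-j}.$$

A link $L\subset\T^1$ has $m\le v\le3j+1\le\frac43\cdot3^j$ edges. Hence $b(L)<\frac83\cdot3^n$, which proves Theorem~\ref{thm:main}.

For $G=\T^1$ we have $m\le n+3j+1\le3^j(n+1)$, so $\beta(\T^1)<2(n+1)3^n$. In an optimal image, each edge has one more maximum than it has interior minima. So the number of critical points is $v+2\beta(\T^1)-(n+v)<4(n+1)3^n$. Perturb them to different heights, and close up the horizontal planes to parallel spheres far from the graph. This gives the embedding $H$ of Theorem~\ref{thm:sweep}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We may shrink the two balls outside the image of $H$ until they miss the 2--skeleton. Put $p=p(\T)$ and $d=512p^2+869p+376$. King proves the following facts for simplicial triangulations, the third in~\cite[Theorem~4]{king3} and the others in~\cite{king2}.
\begin{enumerate}
\item[(a)] $p<(2n+1)\,c(H,\T^1)+5n$.
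\item[(b)] At most $d$ edge expansions make $\T$ polytopal.
\item[(c)] A link formed by $\ell$ edges of $\T$ has crossing number less than $(\ell+d)^2$.
\item[(d)] At most $r=325(p+5)+508$ edge expansions and contractions turn $\T$ into the boundary of a 4--simplex.
\end{enumerate}
Together with Theorem~\ref{thm:sweep}, facts (a)--(c) give (1) and (2).

The triangulations occurring in (d) have at most $r+5$ vertices. Contracting an edge $uw$ replaces the star of $u$ by a cone $w*D$, where $D$ is a disc in the link of $u$ with fewer than $2(r+5)$ triangles. To undo the contraction, choose a shelling of $D$. Create $u$ by a 1--4 move in the first tetrahedron of $w*D$. Each further tetrahedron meets the union of its predecessors in one or two faces, and is absorbed into the star of $u$ by a 2--3 or a 3--2 move. So $O(r^2)$ Pachner moves suffice in all, which gives (3).
\end{proof}

\section{Proof of Theorem~\ref{thm:exterior}}\label{sec:exterior}

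We may assume that $K$ is non-trivial. Let $E$ be its exterior, $W$ the complementary solid torus, and $Y$ their common boundary, which is incompressible in $E$. We have no linear bound for the number of tetrahedra needed to extend the triangulation over $W$. Instead we shall find one small sphere that removes all of them at once. The use of meridional planar surfaces follows Jaco and Sedgwick~\cite{js}, and the description of $Y$ by a theta graph follows Martelli and Petronio~\cite{mp}.

A minimal triangulation of $E$ has just one vertex~\cite[Section~5]{jr}, so we start from a one-vertex triangulation with at most $t$ tetrahedra. It divides $Y$ into two triangles. We keep this triangulation of $Y$ fixed, and denote its dual theta graph by $\theta$. A connected normal curve in $Y$ is either the vertex link or essential, and an essential one is determined by its slope~\cite{js}. The normal meridian meets the three edges in $p$, $q$ and $p+q$ points, where $0\le p\le q$ are coprime. Its numbers of arcs at the corners of either triangle form the vector $\mu=(0,p,q)$.

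We recall the layered triangulation $\mathcal W$ of $W$ with this boundary, see~\cite{js,layered}. The \emph{weight} of an edge is its intersection number with the normal meridian disc. For $0<p<q$, one starts with the one-tetrahedron solid torus, whose edges have weights $1,2,3$. Each further tetrahedron covers a boundary edge of weight $q'-p'$ and creates one of weight $p'+q'$, where $p'<q'$ are the other two boundary weights. There are at most $q$ tetrahedra, and all weights are at most $p+q$. The meridian disc has a square in every tetrahedron, because the sums of the weights of opposite edges are $2,4,4$ or $2p',2q',2q'$, while triangles contribute equally to the three sums. For $(p,q)=(1,1)$ or $(0,1)$, one needs at most two layers on the one-tetrahedron solid torus. In every case $\mathcal W$ has one vertex, and the edge of weight $1$ in its first tetrahedron is isotopic to $K$.

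\begin{proposition}\label{prop:exterior}
There is a one-vertex triangulation $\T$ of $S^3$ with $2^{O(t)}$ tetrahedra and with an edge isotopic to $K$, whose dual spine $P$ satisfies $\beta(P,X)\le2\cdot3^{t+3}|X|$ for every marking $X$.
\end{proposition}

If $p+q\le2$, this follows by gluing in $\mathcal W$ and applying Proposition~\ref{prop:spine}. So we assume $0<p<q$. Then no cycle of $\theta$ is a meridian, as each of them is parallel to an edge of $Y$.

\begin{lemma}\label{lem:meridian}
If a sphere transversal to $Y$ meets $Y$ in essential curves, then these are meridians, and there are at least two of them.
\end{lemma}

\begin{proof}
An essential curve that is innermost on the sphere among the essential ones is null-homotopic in $E$ or in $W$. So it is a meridian, and the others are parallel to it. Their number is even, since the sphere separates $S^3$.
\end{proof}

Call a spine $Q$ \emph{adapted} if at most $t$ of its true vertices lie in $E$, and if it meets a bicollar $Y\times[-1,1]$ in $(\theta\cup Z)\times[-1,1]$, where $Z$ is a union of disjoint circles in the disc $Y\setminus\theta$. Gluing in $\mathcal W$ and dualizing shows that adapted spines exist. For an adapted simple spine of a ball $N$, we choose the blocks so that $Y\cap N$ consists of two cross sections of beams and of fibres of plates. The component $Y_0$ of $Y\cap N$ containing $\theta$ is then the triangulated torus with a neighbourhood of its vertex removed.

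\begin{lemma}\label{lem:adapted}
There is an adapted special spine of a ball with $Z=\emptyset$, in which every 2--normal sphere with a square or octagon meets $Y$ in an essential curve.
\end{lemma}

\begin{proof}
Choose an adapted spine $Q$ with $n(Q)$ minimal. Triangulate it so that $Y$ misses the vertices and meets each triangle in at most one segment, and apply Lemma~\ref{lem:clean}. Suppose that some move deletes a point of $\theta$, and consider the first such move. It is not (M3), because all triangles meeting $\theta$ are still present. It is not (M1), because the boundary of a neighbourhood of $\theta$ in $Y$ is a single curve, which misses the spine and passes along both sides of each edge of $\theta$. If it is (M2), then the resulting spine $Q'$ meets $Y$ in a subset of $Z$ and in $\theta$ minus an open subarc of an edge. So a sphere in $\d U(Q')$ meets $Y$ in a curve parallel to a cycle of $\theta$, contrary to Lemma~\ref{lem:meridian}.

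Thus $\theta$ survives in one of the resulting simple spines. That spine contains each annulus of $Z\times[-1,1]$ entirely or not at all, so it is adapted. Hence we may assume that $Q$ is a simple spine of a ball $N$.

Let $S\subset N$ be a 2--normal sphere that meets $Y$ in no essential curve. Then $S\cap Y_0$ consists of copies of the vertex link. So the spines constructed in Lemma~\ref{lem:cut} meet $Y$ in circles and in one copy of $\theta$, and one of them is adapted after an isotopy preserving $Y$. By minimality it has $n(Q)$ true vertices. In particular, $S$ has no square or octagon, and $S$ is not a sphere as in Lemma~\ref{lem:nonspecial}.

On the other hand, a 2--normal sphere that meets $Y$ in an essential curve has at least $2(p+q)\ge6$ sheets in some plate, by Lemma~\ref{lem:meridian}. So no sphere as in Lemma~\ref{lem:nonspecial} exists, and $Q$ is special.

It remains to remove $Z$. Cap off $Y_0$ by a disc outside $N$, obtaining a torus $Y'$. Outside a small neighbourhood of $\theta$, the tori $Y$ and $Y'$ are discs with the same boundary. The exterior of $\theta$ is irreducible, so $Y'$ is isotopic to $Y$ relative to a neighbourhood of $\theta$. The singular set of $Q$ is connected and meets either torus only in the vertices of $\theta$. Therefore both tori divide the true vertices in the same way. Moving $Q$ by the isotopy finishes the proof.
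\end{proof}

Let $Q$ be this spine and $N=U(Q)$. The edges of $\theta$ cut its regions into discs. No such disc in $E$ is adjacent to two edges of $\theta$. Otherwise the two dual edges of $Y$ would be homotopic loops in $E$, up to orientation, contrary to incompressibility. Nor does the singular set meet $E$ in just an arc, for then $Q\cap E$ would consist of three bigons and the cycles of $\theta$ would bound discs in $E$. It follows that $Q\cap E$ is dual to a one-vertex triangulation $\mathcal E$ of $E$, which has at most $t$ tetrahedra and extends the triangulation of $Y$.

For a surface $F$, let $\hat\chi(F)$ be $\chi(F)$ plus the number of boundary curves. The triangulation $\mathcal E$ has two properties.
\begin{enumerate}
\item[(A)] Some connected 2--normal surface $F_*$ has $\hat\chi(F_*)=2$ and has a meridian in its boundary.
\item[(B)] A connected 2--normal surface with $\hat\chi>0$ and no essential boundary curve is the vertex link.
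\end{enumerate}
For (A), apply Proposition~\ref{prop:rt} to the triangulation dual to $Q$. By Lemmas~\ref{lem:adapted} and~\ref{lem:meridian}, the sphere meets $Y$ in a meridian, and we take the adjacent component of its intersection with $E$. For (B), cap off the surface with parallel copies of the disc $\d N\cap W$. This gives a 2--normal sphere, which has only triangles by Lemma~\ref{lem:adapted}.

We now use the notation of Section~\ref{sec:small} for $\mathcal E$, numbered so that $F_*=F(x_*)$ for some $x_*$. An arc function $a$ restricts to the same vector $\d a\in\mathbb R^3$ on both triangles of $Y$, if we label the corners by the opposite edges. Write $\mathbf 1=(1,1,1)$. The next lemma is a version of the restriction on boundary slopes found by Hatcher~\cite{hatcher} and by Jaco and Sedgwick~\cite{js}.

\begin{lemma}\label{lem:slope}
There is a linear function $\varphi$ on $\ker\mathfrak A$ such that every solution $(x,a)$ of \eqref{eq:corner} satisfies $\d a\in\varphi(x)\mu+\mathbb R\mathbf 1$.
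\end{lemma}

\begin{proof}
Let $a_*$ be the arc function of $F_*$. For an oriented 2--simplex $\delta$, put $\omega_\delta=\det(\mathbf 1,a|_\delta,a_*|_\delta)$, listing the corners in cyclic order. We claim that the sum of $\omega_\delta$ over the oriented boundary of a tetrahedron is zero. There, $a$ and $a_*$ are linear combinations of the arc functions of the four triangles and of one square. By bilinearity and antisymmetry it suffices to treat two different triangles, or a triangle and the square. By symmetry, and as the numbering plays no role for two triangles, we may take the triangle at $0$ together with either the triangle at $1$ or the square. In both cases only the faces $012$ and $013$ contribute, and their contributions are opposite.

Now sum over all tetrahedra. The interior faces cancel. The two triangles of $Y$ contribute equally, since the three edges occur in the same cyclic order in both. So $\det(\mathbf 1,\d a,\d a_*)=0$. By (A), the vectors $\mathbf 1$ and $\d a_*$ span the same plane as $\mathbf 1$ and $\mu$, so $\d a$ lies in this plane. The coefficient of $\mu$ depends only on $x$, by Lemma~\ref{lem:matching}.
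\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exterior}]
If a 2--normal surface has $\d a=\varphi\mu+j\mathbf 1$ with $\varphi\ge0$, then its boundary consists of $\varphi$ meridians and $j$ copies of the vertex link of $Y$. So $\hat\chi$ is additive on such surfaces. Write a multiple of $x_*$ as a sum of extreme vectors of the cone $C(x_*)\cap\{\varphi\ge0\}$. By~\eqref{eq:sum}, one of them, say $y$, has $\hat\chi(F(y))>0$. No component of $F(y)$ is the vertex link, so (B) implies $\varphi(y)>0$. Hence $y$ is an extreme vector of $C(x_*)$ itself. Let $k\le t$ be the number of its non-zero entries. By Lemma~\ref{lem:extreme}, the surface $F(y)$ is connected and $|y|\le3^k-2$.

Any two edges of the vertex link $V$ are joined by a path that crosses each triangle of $V$ at most once. By~\eqref{eq:corner}, the arc function of $F(y)$ is therefore at most $4|y|$. So $F(y)$ meets each edge of $\mathcal E$ in at most $8|y|$ points. In particular $p+q\le8|y|$, and $\T=\mathcal E\cup\mathcal W$ has $2^{O(t)}$ tetrahedra.

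Cap off $F(y)$ with normal meridian discs and vertex-linking discs in $\mathcal W$. The result is a 2--normal sphere $S$ in $\T$. The largest weight in $\mathcal W$ occurs on its boundary, so $S$ meets every edge of $\T$ in at most $8|y|$ points. It has squares in all tetrahedra of $\mathcal W$, and squares or octagons in $k$ tetrahedra of $\mathcal E$. Cutting the dual spine $P$ along $S$, we get $n(P_0)+n(P_1)\le t-k$ and $|X_i|\le(1+4|y|)|X|\le4\cdot3^k|X|$. Now Lemma~\ref{lem:cut}, Proposition~\ref{prop:spine} and~\eqref{eq:f} give $\beta(P,X)\le8\cdot3^t|X|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exterior}]
Take $\T$ and $P$ from Proposition~\ref{prop:exterior}. Marking one point in the region dual to the edge isotopic to $K$ gives $b(K)\le2\cdot3^{t+3}<3^{t+4}$.

For the crossing number we pass to a second derived subdivision $\T''$, which is simplicial. Its 1--skeleton $G$ has $e=2^{O(t)}$ edges. Choose each subdivision point generically and very close to a corner of its simplex. Let $B$ be the ball around the vertex of $\T$ in which some barycentric coordinate is at least $2/3$. Then $B$ contains all vertices of $G$. An edge of $G$ either lies in $B$, or leaves $B$ once and runs closely along an edge of $\T$. The arcs along a given edge of $\T$ form a braid, which can be straightened by moving its ends in $\d B$. So $G/B$ is the graph of a marking of $P$ with at most $e$ points.

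Inside $B$, the radial coordinate is monotone on each segment of $G$. Remove a thin cone around a radius that meets $G$ only in the centre. We can then identify the pair $(B,G\cap B)$ with a graph in a cube, so that the radial coordinate becomes the height and all ends lie in the top face. Each edge descends from at most one of its vertices. Pushing the vertices down therefore creates at most $e$ maxima. By Lemma~\ref{lem:replace},
$$\beta(G)\le(2\cdot3^{t+3}+1)\,e=2^{O(t)}.$$
As in Section~\ref{sec:proof}, this yields a Morse embedding for $\T''$ with $2^{O(t)}$ critical points. Facts (a) and (c) from the proof of Corollary~\ref{cor}, applied to $\T''$, give $\Cr(K)\le2^{O(t)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{armentrout} S.~Armentrout, \emph{Knots and shellable cell partitionings of $S^3$}, Illinois J. Math. 38 (1994), 347--365.

\bibitem{burton} B.~A. Burton, \emph{Quadrilateral-octagon coordinates for almost normal surfaces}, Experiment. Math. 19 (2010), 285--315.

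\bibitem{dor} N.~M. Dunfield, M.~Obeidin and C.~G. Rudd, \emph{Computing a link diagram from its exterior}, arXiv:2112.03251.

\bibitem{ehrenborg} R.~Ehrenborg and M.~Hachimori, \emph{Non-constructible complexes and the bridge index}, European J. Combin. 22 (2001), 475--489.

\bibitem{hhss} R.~C. Haraway, N.~R. Hoffman, E.~Sedgwick and S.~Schleimer, \emph{Knot diagram recovery in exponential time}, preliminary report, AMS meeting abstract 1161-57-137 (2020).

\bibitem{hatcher} A.~E. Hatcher, \emph{On the boundary curves of incompressible surfaces}, Pacific J. Math. 99 (1982), 373--377.

\bibitem{hss} A.~He, E.~Sedgwick and J.~Spreer, \emph{A practical algorithm for knot factorisation}, arXiv:2504.03942.

\bibitem{jr} W.~Jaco and J.~H. Rubinstein, \emph{0-efficient triangulations of 3-manifolds}, J. Differential Geom. 65 (2003), 61--168.

\bibitem{layered} W.~Jaco and J.~H. Rubinstein, \emph{Layered-triangulations of 3-manifolds}, arXiv:math/0603601.

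\bibitem{js} W.~Jaco and E.~Sedgwick, \emph{Decision problems in the space of Dehn fillings}, Topology 42 (2003), 845--906.

\bibitem{king1} S.~A. King, \emph{The size of triangulations supporting a given link}, Geom. Topol. 5 (2001), 369--398.

\bibitem{king2} S.~A. King, \emph{How to make a triangulation of $S^3$ polytopal}, Trans. Amer. Math. Soc. 356 (2004), 4519--4542; arXiv:math/0009216.

\bibitem{king3} S.~A. King, \emph{Crossing number of links formed by edges of a triangulation}, arXiv:math/0110174.

\bibitem{lackenby} M.~Lackenby, \emph{The stable Andrews--Curtis conjecture and thickenable presentations of the trivial group}, arXiv:2606.06122.

\bibitem{lickorish} W.~B.~R. Lickorish, \emph{Unshellable triangulations of spheres}, European J. Combin. 12 (1991), 527--530.

\bibitem{linspreer} L.~Lin and J.~Spreer, \emph{Torus knots as loop-edges in three-sphere triangulations}, arXiv:2609.14200.

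\bibitem{mp} B.~Martelli and C.~Petronio, \emph{Three-manifolds having complexity at most 9}, Experiment. Math. 10 (2001), 207--236.

\bibitem{matveev} S.~Matveev, \emph{Algorithmic topology and classification of 3-manifolds}, second edition, Springer, 2007.

\bibitem{mijatovic} A.~Mijatovi\'c, \emph{Simplifying triangulations of $S^3$}, Pacific J. Math. 208 (2003), 291--324.

\bibitem{rubinstein} J.~H. Rubinstein, \emph{An algorithm to recognize the 3-sphere}, Proceedings of the International Congress of Mathematicians (Z\"urich, 1994), Birkh\"auser, 1995, 601--611.

\bibitem{schubert} H.~Schubert, \emph{\"Uber eine numerische Knoteninvariante}, Math. Z. 61 (1954), 245--288.

\bibitem{thompson} A.~Thompson, \emph{Thin position and the recognition problem for $S^3$}, Math. Res. Lett. 1 (1994), 613--630.

\bibitem{tollefson} J.~L. Tollefson, \emph{Normal surface $Q$-theory}, Pacific J. Math. 183 (1998), 359--374.

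\end{thebibliography}

\end{document}
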